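# The K-groups of the dual numbers and of truncated polynomial algebras over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeltveit, Gerhardt and Hesselholt computed the order of $K_{2i}(\mathbb Z[x]/(x^m),(x))$ and left its structure open. For every $m$ and every prime $p$, we give an explicit finite presentation of its $p$-primary part and a closed formula for its $p$-rank. We determine all elementary divisors in closed form when $m=p$, when $m\mid p-1$, and when $p\nmid m(mi+1)\cdots(mi+m-1)$. In particular, we determine $K_*(\mathbb Z[x]/(x^2),(x))$ up to isomorphism in every degree. We also determine $\mathrm{TR}^n_*(\mathbb Z;p)$ for every odd prime $p$.

## 1. Introduction

### Previous results

For $m\ge2$ and $i\ge1$, put $K(m,i)=K_{2i}(\mathbb Z[x]/(x^m),(x))$.

Angeltveit, Gerhardt and Hesselholt [AGH] proved that $K(m,i)$ has order $(mi)!(i!)^{m-2}$, and that the relative groups in positive odd degrees are free of rank $m-1$. They determined $K(2,i)$ for $i\le3$, and its $p$-part for $p$ odd and $2i<p^2$. The case $i=1$ goes back to Geller and Roberts. Three problems are left open in [AGH]:

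- the structure of $K(m,i)$;
- the corresponding $K$-groups with $\mathbb Z/p$-coefficients;
- the structure of $\mathrm{TR}^n_{2i-1}(\mathbb Z;p)$.

The mod $p$ TR-groups were computed by Tsalidis and by Angeltveit and Gerhardt [AG], and some integral TR-groups in low degrees by Hesselholt [H]. Riggenbach [Ri] expressed the $K$-groups as prismatic cohomology groups and extended the order formula to number rings. Bouis [Bo] refined this to motivic cohomology. These extensions give the orders of the finite groups, but not their structure. To my knowledge the three problems have remained open.

### The groups $G_{r,n}(\mathbf a)$

Fix a prime $p$. Write $v=v_p$ and $[s]=1+p+\dots+p^{s-1}$. The residue $a\bmod b$ is taken in $[0,b)$.

The *type* of $\bigoplus_s\mathbb Z/p^{e_s}$ is the multiset $(e_s)$, with zeros ignored. The nonzero $e_s$ are its *parts*, and their number is its *rank*.

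Define the following data.

| | $\Delta\subset\mathbb Z_p^\times$ | $\chi$ | $y$ | $\mu$ |
|---|---|---|---|---|
| $p$ odd | $(p-1)$st roots of unity | $1+p$ | $1+\sum_{\delta\in\Delta}q^\delta$ | $y-p$ |
| $p=2$ | $\{\pm1\}$ | $5$ | $q+q^{-1}$ | $y^2-4$ |

Let $A=\mathbb Z_p[[q-1]]^\Delta=\mathbb Z_p[[y]]$, with endomorphisms $\varphi(q)=q^p$ and $\gamma(q)=q^\chi$. Put $\Phi_s=\varphi^s(y)$ and $u_s=\gamma(\Phi_s)/\Phi_s\in A^\times$.

For a sequence $\mathbf a=(a_0,\dots,a_{n-1})$ of nonzero integers and $0\le r\le n$, set
$$u=\prod_{s<n}u_s^{a_s},\qquad \nabla f=\frac{u\,\gamma(f)-f}{\mu},\qquad G_{r,n}(\mathbf a)=\operatorname{coker}\big(\nabla\text{ on }A/\Phi_r\cdots\Phi_{n-1}\big).$$
This is the cokernel of an explicit square matrix of size $[n]-[r]$ over $\mathbb Z_p$. In particular $G_{n,n}=0$. Throughout, we write
$$G_n=G_{0,n},\qquad h_s=v(a_s),\qquad N_s=\sum_{k<s}a_kp^k,\qquad N=N_n .$$

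### New results

**Theorem A.** Write $m=p^\nu m'$ with $p\nmid m'$. For each $j$ prime to $p$ with $1\le j\le mi$, define $n$, $\mathbf a$ and $r$ by
$$jp^{n-1}\le mi<jp^n,\qquad a_s=i-\Big\lfloor\frac{jp^{n-1-s}-1}{m}\Big\rfloor,\qquad r=\begin{cases}\max(n-\nu,0)&\text{if }m'\mid j,\\0&\text{otherwise.}\end{cases}$$
Then $K(m,i)_{(p)}\cong\bigoplus_jG_{r,n}(\mathbf a)$.

**Theorem B.**

**(a)** The rank of $G_n$ is $n$ if $p^n\mid N$, and $n-1$ otherwise. For $1\le r<n$, the rank of $G_{r,n}$ is $n-2$ if $0<(N\bmod p^{n-1})<[r]$, and $n-1$ otherwise.

**(b)** We have $G_1\cong\mathbb Z/p^{h_0}$, and for $s\ge1$,
$$G_{s,s+1}\cong\begin{cases}\mathbb Z/p^{h_s+2}\oplus(\mathbb Z/p)^{s-2}&\text{if }0<(N\bmod p^s)<[s],\\ \mathbb Z/p^{h_s+1}\oplus(\mathbb Z/p)^{s-1}&\text{otherwise.}\end{cases}$$

**(c)** Let $p$ be odd. Suppose that for some $1\le t\le n-1$,
$$h_0=\dots=h_{t-1}=w\le h_t,\qquad h_s=w+t-s\quad(t<s<n).$$
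Put
$$e_0=\max(0,w-n+1),\qquad e_s=\begin{cases}n-s+h_s+1&\text{if }1\le s\le w,\\ n-s+h_s&\text{if }s>w.\end{cases}$$
Then $G_n$ has type $(e_0,\dots,e_{n-1})$, with the following exception.

Let $\|N\|_t$ be the distance from $N$ to $p^t\mathbb Z$, written with exactly $t$ digits in base $p$, leading zeros allowed. Suppose that $t>w$ and that this string begins with $\kappa$ ones followed by a zero, where $0\le\kappa<h_t-w$. Then $e_t$ is increased by $1$, and the entry among $e_1,\dots,e_{t-1}$ equal to $n-t+w+\kappa+1$ is decreased by $1$.

**(d)** Let $p$ be odd. Suppose that $h_0\ge n-1$ and $h_s=n-1-s$ for $1\le s<n$. Start with $e_0=n-1+h_0$ and $e_s=2(n-1-s)$ for $s\ge1$. For every $s\ge1$ with $p^n\mid N_{s+1}$, replace both $e_{s-1}$ and $e_s$ by $2(n-s)-1$. The result is the type of $G_n$.

Given Theorem A, the first sentence of (a) recovers the known mod $p$ TR-groups. The second sentence gives the rank $\rho$ of $K(m,i)_{(p)}$ for all $m$, $i$ and $p$. The relative $K$-groups with $\mathbb Z/p$-coefficients therefore have order $p^\rho$ in degree $2i$ and $p^{\rho+m-1}$ in degree $2i+1$.

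**Theorem C.** Parts (b)–(d) determine every summand in Theorem A if $m=p$, if $m\mid p-1$, or if $p\nmid m(mi+1)\cdots(mi+m-1)$.

In particular they determine $K(2,i)$ for every $i$. Its $p$-part is the sum, over odd $j$ prime to $p$ with $1\le j<2i$, of the following groups.

- *The case $p=2$.* Define $s$ by $2^sj\le2i<2^{s+1}j$, and put $b=v_2(2i+1-j)$. The summand is
$$\begin{cases}\mathbb Z/2^{b-1}&\text{if }s=0,\\ \mathbb Z/2^{b}\oplus(\mathbb Z/2)^{s-1}&\text{if }s\ge1\text{ and one of }i,\ i+1\text{ is }\equiv s2^{s-1}\pmod{2^s},\\ \mathbb Z/2^{b+1}\oplus(\mathbb Z/2)^{s-2}&\text{otherwise.}\end{cases}$$
- *The case $p$ odd.* Here $a_s=(2i+1-jp^{n-1-s})/2$. Put $w=v(2i+1)$. The summand is given by (c) with $t=n-1-w$ if $w<n-1$, and by (d) otherwise.

For $i\le3$ these formulas return the groups of [AGH, Theorem 4.1]. The next three groups are
$$\begin{aligned}
K(2,4)&\cong\mathbb Z/8\oplus(\mathbb Z/2)^4\oplus\mathbb Z/9\oplus\mathbb Z/5\oplus\mathbb Z/7,\\
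K(2,5)&\cong\mathbb Z/8\oplus\mathbb Z/4\oplus(\mathbb Z/2)^3\oplus\mathbb Z/9\oplus(\mathbb Z/3)^2\oplus\mathbb Z/25\oplus\mathbb Z/7,\\
K(2,6)&\cong(\mathbb Z/8)^2\oplus\mathbb Z/4\oplus(\mathbb Z/2)^2\oplus\mathbb Z/27\oplus(\mathbb Z/3)^2\oplus(\mathbb Z/5)^2\oplus\mathbb Z/7\oplus\mathbb Z/11.
\end{aligned}$$

**Corollary D.** Let $p$ be odd, and let $i=p^wi'\ge1$ with $p\nmid i'$. Then
$$\mathrm{TR}^n_{2i-1}(\mathbb Z;p)\cong(\mathbb Z/i')^n\oplus\begin{cases}\displaystyle\bigoplus_{w<e\le w+n,\ e\ne n}\mathbb Z/p^e&\text{if }w<n,\\[2mm] \displaystyle\mathbb Z/p^{w-n+1}\oplus\bigoplus_{e=w+2}^{w+n}\mathbb Z/p^e&\text{if }w\ge n.\end{cases}$$

For $m>2$ and primes not covered by Theorem C, we obtain the presentation and the rank, but no closed formula for all the elementary divisors.

The operator $\nabla$ comes from the $q$-de Rham description of absolute prismatic cohomology [BL, §3.8]; see also [GLQ] and [Li]. Our calculations use a basis introduced by Sen [Se].

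## 2. Orders and ranks

Modulo $p$, the series $y$ vanishes to order exactly $|\Delta|$ at $q=1$. This gives $A=\mathbb Z_p[[y]]$. We also have $\Phi_s\equiv y^{p^s}\pmod p$.

Let $\zeta_s$ be a root of unity of order $p^{s+1}$, or of order $2^{s+2}$ if $p=2$. Then $\Phi_s(\zeta_s)=0$. For $k<s$ we have $\Phi_s(\zeta_k)=\pm p$, with the plus sign if $p$ is odd. Hence, for $s\ge1$, the series $\Phi_s$ is Eisenstein in $y$, and
$$\Phi_s=y^{p^s}(1+pf_s)\qquad\text{with } f_s\in y^{-p^s}A^\times.\tag{2.1}$$
Thus $O_s=A/\Phi_s$ is the ring of integers of $\mathbb Q_p(\zeta_s)^\Delta$. This field has degree $p^s$, and $\gamma$ generates its Galois group. For $s\ge1$, the element $y$ is a uniformizer.

The elements $\mu,\Phi_0,\Phi_1,\dots$ are pairwise coprime in the factorial ring $A$. The zeros of $\mu$ correspond to $q=1$, and also to $q=-1$ if $p=2$. At these points $\Phi_s=\pm p$. So $\gamma$ acts trivially on $A/\mu$, and $|O_s/\mu|=p^{v(\chi-1)}$.

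Put $P_s=\Phi_0\cdots\Phi_{s-1}$ and $M_s=A/P_s$. Evaluating at roots of unity, with l'Hôpital's rule at $\zeta_s$, gives
$$u_s\equiv1\pmod{\mu P_s},\qquad u_s\equiv\chi\pmod{\Phi_s}.\tag{2.2}$$
So $\nabla$ is defined on $A$ and preserves the ideals $(\Phi_r\cdots\Phi_{n-1})$. Its action on $M_s$ depends only on $a_0,\dots,a_{s-1}$.

Multiplication by $g=\prod_{k<s}\Phi_k^{a_k}$ identifies $(O_s,\nabla)$ with
$$\big(gO_s,\ \mu^{-1}(\chi^{a_s}\gamma-1)\big).\tag{2.3}$$
By the normal basis theorem, $\chi^{a_s}\gamma-1$ has determinant $\pm(\chi^{a_sp^s}-1)$. Hence $\nabla$ is injective on $O_s$, with cokernel of order $p^{s+h_s}$. The module $A/\Phi_r\cdots\Phi_{n-1}$ has a $\nabla$-stable filtration whose quotients have the form (2.3), with possibly different $g$. Therefore $\nabla$ is injective on it, and
$$|G_{r,n}|=\prod_{r\le s<n}p^{s+h_s}.\tag{2.4}$$

Put $\partial=\mu^{-1}(\gamma-1)$. Following Sen, define $\xi_k\in y^kA^\times$ for $k\in\mathbb Z$ by $\xi_0=1$ and $\xi_{k+1}=\xi_k\gamma^k(y)$.

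**Lemma 2.1.** For $k\ne0$, we have $\partial\xi_k\in\xi_k\,\Phi_1\cdots\Phi_{v(k)}\,A^\times$.

*Proof.* Put $l=v(k)$ and $c=\chi^k$. Since $\gamma\xi_k/\xi_k=\gamma^k(y)/y$, we must show that $\gamma^ky-y$ is a unit times $\mu\Phi_0\cdots\Phi_l$. It is divisible by each factor, because $\gamma^k$ acts trivially on each quotient. So it suffices to compare orders in $y$ modulo $p$.

For $p$ odd, put $\varepsilon=q^{c-1}-1$. Then
$$\gamma^ky-y=\varepsilon q\,\frac{dy}{dq}+O(\varepsilon^2).$$
Modulo $p$ this has order $p^{l+1}+p-2$ in $q-1$, hence order $1+[l+1]$ in $y$.

For $p=2$, we have $\gamma^ky-y=q^{-c}(q^{c+1}-1)(q^{c-1}-1)$. Modulo $2$ this has order $2+2^{l+2}$ in $q-1$, hence order $2+[l+1]$ in $y$.

In both cases this is the order of $\mu\Phi_0\cdots\Phi_l$. ∎

Define $\tau(k)=k+p+p^2+\dots+p^{v(k)}$ for $k\ne0$, and $\tau(0)=\infty$. The integer
$$(p-1)\tau(k)+p=(p-1)k+p^{v(k)+1}$$
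has valuation $v(k)$. So $\tau$ is injective, and it induces an injection from the nonzero residues modulo $p^s$ to $\mathbb Z/p^s$.

In $\mathbb F_p((y))$ we have $\xi_k=y^k(1+O(y))$ and $\operatorname{ord}\partial\xi_k=\tau(k)$. Hence, for $f=\sum\alpha_k\xi_k$,
$$\operatorname{ord}\partial f=\min_{\alpha_k\ne0}\tau(k)\le\tau(\operatorname{ord}f).\tag{2.5}$$

*Proof of Theorem B(a).* Modulo $p$ we have $u=\gamma(y^N)/y^N$. So the rank of $G_{r,n}$ is the dimension of the kernel of $\partial$ on $y^N\mathbb F_p[[y]]/y^E\mathbb F_p[[y]]$, where $E=N+[n]-[r]$. By (2.5), this is the number of $k\in[N,E)$ with $\tau(k)\ge E$.

For $l\ge1$, consider the $p^l$ consecutive integers $k$ with $[l]\le E-k<[l+1]$. For such $k$, the condition $\tau(k)\ge E$ means $p^l\mid k$. Exactly one of them satisfies it, namely the largest multiple of $p^l$ not exceeding $E-[l]$. This integer is at least $N$ exactly when
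$$((-N)\bmod p^l)+[l]\le[n]-[r].$$
So the rank is the number of $l\ge1$ satisfying this inequality.

If $r=0$, it holds for $l<n$, fails for $l>n$, and holds for $l=n$ exactly when $p^n\mid N$. If $1\le r<n$, it holds for $l\le n-2$, fails for $l\ge n$, and fails for $l=n-1$ exactly when $0<(N\bmod p^{n-1})<[r]$. ∎

We record one more consequence. For $p$ odd, $s\ge1$ and $p^s\mid k$,
$$\xi_k/y^k\equiv1\pmod{(p,y^{[s]})}.\tag{2.6}$$
Indeed, $\operatorname{ord}\partial y^k\ge k+p^s-1$ in $\mathbb F_p((y))$. By (2.5), every $\xi_l$ with $k<l<k+p^s$ occurring in the expansion of $y^k$ has $l\ge k+p^s-[s]$. Finally, $p^s-[s]\ge[s]$ because $p$ is odd.

## 3. Comparison with TR

**Proposition 3.1.** Let $\lambda$ be a finite-dimensional complex representation of the circle, and let $i>\dim_{\mathbb C}\lambda$. Put $d_s=\dim_{\mathbb C}\lambda^{C_{p^s}}$ and $a_s=i-d_s$. For $0\le r\le n$, the $p$-part of the cokernel of
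$$V^{n-r}\colon\mathrm{TR}^r_{2i-1-\lambda}(\mathbb Z;p)\to\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)$$
is isomorphic to $G_{r,n}(\mathbf a)$. Here $\mathrm{TR}^0=0$.

Trivial summands of $\lambda$ only shift $i$, so we assume there are none. Let $\Lambda$ be the pullback of $\lambda$ along $z\mapsto z^p$, and put
$$X_n(R)=(S^\Lambda\wedge\mathrm{THH}(R))^{tC_{p^n}}.$$
On the absolute prismatic site of $\mathbb Z_p$, let $\mathcal I\subset\mathcal O$ be the prismatic ideal. Put $\mathcal I_n=\prod_{s<n}\varphi^{s*}\mathcal I$ and $\overline{\mathcal O}\{k\}=\mathcal I^k/\mathcal I^{k+1}$. Quotients of crystals are derived quotients.

We use the following known results.

1. The $p$-part of $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)$ has order $\prod_{s<n}p^{s+h_s}$, and $V$ is injective [AGH, Theorem B].

2. The canonical map $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)\otimes\mathbb Z_p\to\pi_{2i-1}X_n(\mathbb Z_p)$ is an isomorphism and takes $V$ to the transfer. For $n=1$ this is the Segal conjecture for $\mathrm{THH}(\mathbb Z)$ [BöM], [Ro]. The general case follows from Tsalidis's theorem in the form [NS, Corollary II.4.9].

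3. The functor $X_n$ satisfies quasisyntomic descent [BMS, §§3–4]. Let $R$ be $p$-torsion-free and quasiregular semiperfectoid, with Nygaard-completed prism $D_R=\mathrm{TP}_0(R;\mathbb Z_p)$. Then $\mathcal I_nD_R$ is generated by a nonzerodivisor, $X_n(R)$ has only even homotopy, and naturally in $R$,
$$\pi_{2k}X_n(R)\cong D_R\{k\}\otimes\bigotimes_{s\ge0}(\varphi^{s*}\mathcal I)^{-d_s}\otimes\mathcal O/\mathcal I_n .$$
See [Su, §1.1] for representation-graded TP, and [Ri, §3] for the passage to $C_{p^n}$.

4. We have $\mathcal O\{1\}/\mathcal I_n\cong\mathcal I_n/\mathcal I_n^2$, and $\varphi^{s*}\mathcal I$ is trivial modulo $\mathcal I_n$ for $s\ge n$ [BL, §2.2]. A nonzero transversal prism gives a faithfully flat cover of the Cartier–Witt stack [BL, §3.2]. The cohomology of $\overline{\mathcal O}\{k\}/p$ is that of $\mathbb F_p\xrightarrow{k}\mathbb F_p$ [BL, §3.5]. It is unchanged by Nygaard completion, since $\mathbb Z_p$ is regular [BhM, §4].

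*Proof.* Put $\mathcal L=\bigotimes_{s<n}(\varphi^{s*}\mathcal I)^{a_s}$ and $\mathcal E_{r,n}=\mathcal L/\prod_{r\le s<n}\varphi^{s*}\mathcal I$.

**Step 1: descent.** Modulo $p$ we have $\varphi^{s*}\mathcal I=\mathcal I^{p^s}$. So $\mathcal E_{r,n}/p$ has a finite filtration with quotients of the form $\overline{\mathcal O}\{k\}/p$. By (4) and $p$-completeness, the cohomology of $\mathcal E_{r,n}$ lies in degrees $0$ and $1$ and is unchanged by Nygaard completion. This holds for arbitrary integers $a_s$.

Apply (3) to the $p$-completed Čech nerve of $\mathbb Z_p\to\mathbb Z_p[p^{1/p^\infty}]^\wedge_p$. The descent spectral sequence has only two columns. Together with (2), it gives
$$\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)\otimes\mathbb Z_p\cong H^1(\mathcal E_{0,n}).$$
This step follows the method of [Ri].

**Step 2: an explicit complex.** By (2.1), $(A,(y))$ is a transversal prism, and $\gamma$ is an automorphism of it. We have $\varphi(\mu)\in\mu A$, the ring $A/\mu$ is $p$-torsion-free, and $A/(\mu,y)$ is finite. So $(A/\mu,(y))$ is also a bounded prism, and $\gamma$ acts on it as the identity.

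Let $\mathcal E=\mathcal E_{r,n}$ and $M=\mathcal E(A)$. Then $\mu$ is a nonzerodivisor on $M$, and $\mathcal E(A/\mu)=M/\mu$. Evaluation on the two prisms gives a natural map
$$R\Gamma(\mathcal E)\to M^{h\gamma}\times_{(M/\mu)^{h\gamma}}M/\mu\ \simeq\ [M\xrightarrow{\gamma-1}\mu M].$$
In the basis $\prod\Phi_s^{a_s}$ of $\mathcal L(A)$, the target is the complex defining $G_{r,n}$. We obtain a map $\theta\colon H^1(\mathcal E)\to G_{r,n}$.

The map $\theta$ is injective on elements of order $p$. Indeed, such an element is the Bockstein of a nonzero section of $\mathcal E/p$. By faithful flatness, this section has nonzero value in $M/p$. The Bockstein $\ker(\nabla\mid M/p)\to G_{r,n}$ is injective, because $\nabla$ is injective on $M$.

For $r=0$, the source and target of $\theta$ are finite $p$-groups of equal order, by (1) and (2.4). So $\theta$ is an isomorphism in this case.

**Step 3: the Verschiebung.** For $R$ as in (3), the transfer $\pi_{2i}X_r(R)\to\pi_{2i}X_n(R)$ is $D_R$-linear, and its source is killed by $\mathcal I_r$. Since $\mathcal I_rD_R$ is generated by a nonzerodivisor, the image maps to zero in $\mathcal E_{r,n}(D_R)$.

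By Step 1 and the naturality of $\theta$, the image of $V^{n-r}$ lies in the kernel of the surjection $G_n\to G_{r,n}$. By (1) and (2.4), this image and this kernel have the same order. ∎

*Proof of Theorem A.* By the long exact sequence of Hesselholt and Madsen and [AGH, §3], $K(m,i)_{(p)}$ is a direct sum indexed by the integers $j$ of the theorem. Put $d=\lfloor(jp^{n-1}-1)/m\rfloor<i$ and $\lambda=\mathbb C(1)\oplus\dots\oplus\mathbb C(d)$. The $j$th summand is $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)_{(p)}$ if $m'\nmid j$, and its quotient by the image of $V^\nu$ if $m'\mid j$. Since
$$d_s=\lfloor d/p^s\rfloor=\lfloor(jp^{n-1-s}-1)/m\rfloor,$$
Proposition 3.1 gives the result. ∎

## 4. One cyclotomic layer

From now on, put $c_s=(-N)\bmod p^s$.

**Lemma 4.1.** Let $s\ge1$, $h=h_s$ and $H=G_{s,s+1}$.

1. The group $pH$ is cyclic.
2. Suppose that $p$ is odd, $h\ge1$ and $c_s\le p^s-[s]$. Then there are $x,z\in O_s$ such that $pz$ generates $pH$ and
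$$\nabla x=p^{h+1}z,\qquad x\equiv y^{c_s}\pmod{y^{[s]}}.$$

*Proof.* Work in the model (2.3). Normalize $\operatorname{ord}y=1$, so that $\operatorname{ord}p=p^s$ and $\operatorname{ord}g=N_s$. Then $gO_s$ has the $\mathbb Z_p$-basis $\xi_k$ for $N_s\le k<N_s+p^s$. The multiple of $p^s$ in this range is $k_0=N_s+c_s$. We have
$$\nabla\xi_k=\partial\xi_k+\mu^{-1}(\chi^{a_s}-1)\gamma\xi_k .$$
The second term has order $k+\omega$, where $\omega=(h+1)p^s-1$ for $p$ odd and $\omega=(h+2)2^s-2$ for $p=2$. In both cases $\omega>[s]-1$. So Lemma 2.1 gives
$$\operatorname{ord}\nabla\xi_k=\tau(k)\le k+[s]-1\quad(k\ne k_0),\qquad\operatorname{ord}\nabla\xi_{k_0}=k_0+\omega .$$

For $k\ne k_0$, write $\nabla\xi_k=p^{\varepsilon_k}z_k$ with $\varepsilon_k\in\{0,1\}$ and $N_s\le\operatorname{ord}z_k<N_s+p^s$. The orders of the $z_k$ are distinct. Adjoining an element $z$ of the one missing order gives a basis of $gO_s$. Each $pz_k$ vanishes in $H$, so $pz$ generates $pH$. This proves (1).

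For (2), write $\nabla\xi_{k_0}=\alpha z+\sum\alpha_kz_k$. The nonzero terms have distinct orders, so each has order at least $k_0+\omega$. Put
$$x=\xi_{k_0}-\sum\alpha_kp^{-\varepsilon_k}\xi_k .$$
Then $\nabla x=\alpha z$, and
$$\operatorname{ord}(x-\xi_{k_0})\ge k_0+\omega-[s]+1\ge k_0+[s].$$
So $x$ can replace $\xi_{k_0}$ in the basis, and $H\cong\mathbb Z_p/\alpha\oplus\bigoplus\mathbb Z/p^{\varepsilon_k}$. By Theorem B(a) and (2.4), $H$ has rank $s$ and order $p^{s+h}$. As $h\ge1$, this forces $v(\alpha)=h+1$. Rescale $z$ so that $\alpha=p^{h+1}$.

Finally, divide $x$ and $z$ by $g$. By (2.1), $g/y^{N_s}-1$ has order at least $p^s-p^{s-1}\ge[s]$. Together with (2.6), this gives $x/g\equiv y^{c_s}\pmod{y^{[s]}}$. ∎

*Proof of Theorem B(b).* A finite abelian $p$-group $H$ with $pH$ cyclic is determined by its order and rank. These are given by (2.4) and Theorem B(a). The group $G_1$ is a quotient of $\mathbb Z_p$, hence cyclic. ∎

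## 5. Duality and highly divisible sequences

In Sections 5 and 6, $p$ is odd.

Let $C=(\mathbb Z_p[q]/(q^{p^n}-1))^\Delta$. The surjection $A/\mu P_n\to C$ is an isomorphism, since both sides are free of rank $[n]+1$. The augmentation ideal of $C$ is $\mathfrak a=\mu C\cong M_n$, so
$$G_n=\mathfrak a/(u\gamma-1)C .$$

**Lemma 5.1.** The groups $G_n(\mathbf a)$ and $G_n(-\mathbf a)$ are isomorphic.

*Proof.* Let $T\colon C\to\mathbb Z_p$ take the coefficient of $q^0$. The pairing $(f,f')\mapsto T(\mu ff')$ on $M_n$ is perfect: it is the $\Delta$-invariant part of the duality between the augmentation ideal and the group ring modulo its norm element.

Put $\gamma'=u^{-1}\gamma$. Since $T$ is $\gamma$-invariant, the adjoint of $\nabla_{\mathbf a}$ is
$$\mu^{-1}(\gamma'^{-1}-1)=-\nabla_{-\mathbf a}\circ\gamma'^{-1}.$$
A square matrix over $\mathbb Z_p$ and its transpose have isomorphic cokernels. ∎

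Put $b_s=p^{s-1}(\chi^{a_s}-1)$ and $B_r=b_0+\dots+b_r$. Note that $b_s\equiv p^sa_s\pmod{p^{s+1}a_s}$.

**Proposition 5.2.** Suppose that $h_s\ge n-1-s$ for all $s<n$. Then $G_n$ is isomorphic to the cokernel of
$$\Gamma=\big(p^{\,n-1-r-k}B_{\min(r,k)}\big)_{0\le r,k<n}.$$

*Proof.* Regard elements of $C[1/p]$ as functions on the $p^n$th roots of unity. Let $\epsilon_s$ be the indicator function of the roots of order $p^{s+1}$. For $-1\le r<n$, put
$$E_r=\sum_{b\in p^{r+1}\mathbb Z/p^n\mathbb Z}q^b .$$
This function equals $p^{n-1-r}$ on the $p^{r+1}$th roots of unity and vanishes elsewhere.

The module of invariants $\mathfrak b=\mathfrak a^\gamma$ has the basis $E_r-p^{n-1-r}$ for $-1\le r\le n-2$. It therefore also has the basis $pE_s-E_{s-1}=p^{n-s}\epsilon_s$ for $0\le s<n$. So $1+\mathfrak b$ is a group. Since $p$ is odd, the binomial theorem, applied in each component, shows that
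$$1+f+\dots+f^{Q-1}\in Q(1+\mathfrak b)\qquad\text{for }f\in1+\mathfrak b\text{ and }Q\text{ a power of }p.\tag{5.1}$$

**Step 1: normalizing $u$.** Conjugation by a unit $\Omega$ replaces $u$ by $u\gamma(\Omega)/\Omega$. Put $Q_s=p^{n-1-s}$ and take
$$\Omega=\prod_{s<n}\Big(\prod_{0\le k<Q_s}\gamma^k(\Phi_s)/\Phi_s\Big)^{a_s/Q_s}.$$
This replaces $u$ by $\prod_s(\gamma^{Q_s}(\Phi_s)/\Phi_s)^{a_s/Q_s}$.

The automorphism $\gamma^{Q_s}$ fixes $q^{p^s}$ modulo $q^{p^n}-1$. So $\gamma^{Q_s}(\Phi_s)/\Phi_s$ equals $1$ at every $p^n$th root of unity where $\Phi_s\ne0$. By (2.2), it equals $\chi^{Q_s}$ where $\Phi_s=0$. We may therefore assume that
$$u=1+\sum_s(\chi^{a_s}-1)\epsilon_s\in1+\mathfrak b .$$
Now $C^\gamma$ and $\gamma$ act on $G_n$, and $\gamma$ acts as $u^{-1}$.

**Step 2: a map from the coinvariants.** Put $\eta_k=\sum_{\delta\in\Delta}(q^{\delta p^k}-1)$ for $0\le k<n$. The $\gamma$-orbit of $\eta_k$ has length $Q_k$, and these orbits together form a basis of $\mathfrak a$. Thus the $\eta_k$ form a basis of the coinvariants $\mathfrak a_\gamma$, and the orbit sums $S_k$ form a basis of $\mathfrak b$.

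By (5.1), we have $S_k=Q_k\omega_k\eta_k$ in $G_n$ for some $\omega_k\in1+\mathfrak b$. Define
$$\psi\colon\mathfrak a_\gamma\to G_n,\qquad\psi(\eta_k)=\omega_k\eta_k .$$
Then the composite $\mathfrak b\to\mathfrak a_\gamma\to G_n$ is the restriction of the quotient map $\mathfrak a\to G_n$.

**Step 3: $\psi$ is surjective.** Put $G'=\operatorname{im}\psi+pG_n$. Let $\eta$ lie in the orbit of $\eta_k$, and let $r\le n-2$. If $k>r$, then $E_r\eta=0$. If $k\le r$, then
$$E_r\eta=\sum_{0\le l<Q_r}\gamma^{lp^{r-k}}\eta-(p-1)(E_r-Q_r).$$
The sum lies in $pG_n$ by (5.1), and the last term lies in $\mathfrak b$. Hence $\mathfrak bG_n\subset G'$. So $\gamma$ and the $\omega_k$ act trivially on $G_n/G'$. This quotient is then generated by the elements $\psi(\eta_k)$, so it is zero. Thus $\psi$ is surjective.

**Step 4: the relations.** The elements $(u-1)E_k=(u\gamma-1)E_k$ lie in $\mathfrak b$, so $\psi$ kills them. The functionals
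$$\ell_r(f)=p^{-r-1}\sum_{\zeta^{p^{r+1}}=1}f(\zeta)\qquad(0\le r<n)$$
are coordinates on $\mathfrak a_\gamma$, since $\ell_r(\eta_k)$ is $1-p$ for $k\le r$ and $0$ for $k>r$. Direct evaluation gives
$$\ell_r((u-1)E_k)=(p-1)\Gamma_{rk}.$$
So $\operatorname{coker}\Gamma$ surjects onto $G_n$. Finally, $\det\Gamma=\prod b_s$, so the two groups have the same order by (2.4). ∎

To diagonalize $\Gamma$, regard it as the Gram matrix of a basis $g_0,\dots,g_{n-1}$. Call an index $l$ *good* if $v(B_l)$ is minimal among $v(B_0),\dots,v(B_{n-1})$. Divide $\{0,\dots,n-1\}$ into intervals, starting a new interval at each good index.

If $r$ lies in an interval followed by the good index $l$, replace $g_r$ by $g_r-p^{l-r}(B_r/B_l)g_l$. This change of basis is integral, and the new vector is orthogonal to all $g_k$ with $k\ge l$. So $\Gamma$ becomes block diagonal. For $r\le k$ in the same interval, the new entry is
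$$p^{\,n-1-r-k}B_r\,(1-B_k/B_l),\tag{5.2}$$
where the last factor is omitted in the final interval.

**Corollary 5.3.** Suppose that $h_0=w\ge n-1$ and $s+h_s>w$ for $1\le s<n$. Then the type of $G_n$ consists of $w-n+1$ and the numbers $n+1-s+h_s$ for $1\le s<n$.

*Proof.* Every $B_l$ has valuation $w$, so every block has size one. For $r=k=s-1$ and $l=s$, the entry (5.2) has valuation $n+1-2s+v(b_s)=n+1-s+h_s$. The final entry has valuation $w-n+1$. ∎

*Proof of Theorem B(d).* The case $n=1$ is clear, so let $n\ge2$. Every $B_s$ is divisible by $p^{n-1}$, and $B_s\equiv N_{s+1}\pmod{p^n}$. Since $v(b_s)=n-1$ for $s\ge1$, no two consecutive $B_s$ are divisible by $p^n$. So $s$ fails to be good exactly when $p^n\mid N_{s+1}$. The intervals are the pairs $\{s-1,s\}$ with $s\ge1$ not good, together with singletons.

For a singleton $\{r\}$, the last factor of (5.2) is a unit or absent. The entry has valuation $n-1-2r+v(B_r)$, which is the initial value of $e_r$.

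For a pair $\{s-1,s\}$, the off-diagonal entry has valuation exactly $2(n-s)-1$. The diagonal entries have valuations at least $2(n-s)$ and $2(n-s)-1$ respectively. So both elementary divisors of the block have valuation $2(n-s)-1$. ∎

## 6. The inductive step

By (2.2), multiplication by $\Phi_s$ is a map $V\colon M_s\to M_{s+1}$ commuting with $\nabla$. So is the reduction map $F\colon M_{s+1}\to M_s$. Since $\Phi_s\equiv p\pmod{P_s}$, we have $FV=p$. Since $\nabla$ is injective on $O_s$, there is an exact sequence
$$0\to G_s\xrightarrow{V}G_{s+1}\to G_{s,s+1}\to0 .$$

Let $s\ge1$. Because $p^s\mid N+c_s$, we have $u\equiv u_0^{-c_s}$ modulo $(p,y^{p^s})$. So on $M_s/p=\mathbb F_p[y]/y^{[s]}$,
$$\nabla f=y^{c_s}\,\partial(y^{-c_s}f).\tag{6.1}$$
In particular $\nabla y^{c_s}\in pM_s$. Let $\sigma_s\in G_s[p]$ be the class of $p^{-1}\nabla y^{c_s}$. It depends only on the image of $y^{c_s}$ in $M_s/p$. Since $\nabla$ is injective on $M_s$, we have $\sigma_s\ne0$ exactly when $c_s<[s]$.

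An element $\sigma$ of order $p$ in a finite abelian $p$-group $G$ has *level* $e$ if $\sigma\in p^{e-1}G\setminus p^eG$. It then lies in a cyclic direct summand of order $p^e$.

**Lemma 6.1.** Suppose that $s\ge1$, $p^{s+1}\nmid N$ and $c_s\le p^s-[s]$. Put $h=h_s$, and let $e$ be the level of $\sigma_s$ if $\sigma_s\ne0$.

1. If $\sigma_s=0$ or $e>h$, then $pG_{s+1}=VG_s\oplus\mathbb Z/p^h$.
2. If $e\le h$, the type of $pG_{s+1}$ is obtained from that of $G_s$ by replacing one part $e$ by the two entries $e-1$ and $h+1$.
3. If $\sigma_s\ne0$, then $V\sigma_s$ has level $1+\max(e,h+1)$ in $G_{s+1}$.

*Proof.* By Theorem B(a), $G_{s+1}$ and its quotient $H=G_{s,s+1}$ both have rank $s$. Hence $VG_s\subset pG_{s+1}$. The quotient is $pH$, which is cyclic of order $p^h$ by Theorem B(b). This proves the lemma if $h=0$.

Let $h\ge1$, and lift the elements $x,z$ of Lemma 4.1(2) to $M_{s+1}$. Then
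$$\nabla x-p^{h+1}z=Vf\qquad\text{for some }f\in M_s .$$
Applying $F$ gives $pf=\nabla Fx-p^{h+1}Fz$ in the torsion-free module $M_s$. Since $Fx\equiv y^{c_s}\pmod p$, we get $f=\sigma_s-p^hFz$ in $G_s$. Substituting into the displayed equation, we find that the element $\eta=VFz-pz$ of $pG_{s+1}$ satisfies $p^h\eta=V\sigma_s$.

The image of $\eta$ generates $pH$. Therefore
$$pG_{s+1}\cong(G_s\oplus\mathbb Z_p\eta)/(p^h\eta-\sigma_s).$$
If $\sigma_s\in p^hG_s$, this extension splits, which proves (1).

Otherwise, split off a summand $\mathbb Z/p^e$ of $G_s$ containing $\sigma_s$. Together with $\eta$, it generates a summand of $pG_{s+1}$ with relation matrix
$$\begin{pmatrix}p^e&0\\-p^{e-1}&p^h\end{pmatrix}.$$
This summand has type $(e-1,h+1)$, which proves (2).

The level of $V\sigma_s$ in $pG_{s+1}$ is $e$ in the first case and $h+1$ in the second. This proves (3). ∎

*Proof of Theorem B(c).* The hypothesis gives $s+h_s>w$ for $s\ge1$, so $v(N)=w$. If $w\ge n-1$, the result is Corollary 5.3. Suppose then that $w<n-1$. By the same corollary, $G_{w+1}$ has type $(w+2-s+h_s)_{1\le s\le w}$.

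Let $s>w$. Then $G_s$ has rank $s-1$ and $G_{s+1}$ has rank $s$. By Lemma 5.1, in comparing their types we may replace $\mathbf a$ by $-\mathbf a$. So we may assume that $c_s=\|N\|_s\le(p^s-1)/2\le p^s-[s]$. Lemma 6.1 now gives the following rule.

> To pass from the type of $G_s$ to that of $G_{s+1}$, append $h_s$. If $\sigma_s$ is nonzero of level $e\le h_s$, replace the entries $(e,h_s)$ by $(e-1,h_s+1)$. Then add $1$ to all $s$ entries.

If no replacement ever occurs, this produces the type $(e_1,\dots,e_{n-1})$ of the theorem.

A replacement at step $s$ requires a part of $G_s$ that is at most $h_s$. If no earlier replacement has occurred, the part of $G_s$ indexed by $k<s$ exceeds $h_k$. Also $h_k\ge h_s$ for $k<s$, unless $s=t$. So the first replacement can occur only at $s=t$, and only if $t>w$.

Assume now that $t>w$, and fix the sign of $\mathbf a$ so that $c_t=\|N\|_t$. We have just seen that for $w<s\le t$, every part of $G_s$ exceeds $w$. Note that $c_s<[s]$ exactly when the $s$-digit expansion of $c_s$ begins with some number of ones followed by a zero.

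**Claim.** *Let $w<s\le t$, and suppose that the $s$-digit expansion of $c_s$ begins with $\kappa$ ones followed by a zero. Then $\sigma_s$ has level $w+1+\kappa$.*

Since $v(N)=w<s$, we have $c_s\ge1$, and hence $s\ge2$. We use induction on $\kappa$.

*The case $\kappa=0$.* Here $c_s<p^{s-1}$. The claim involves only $a_0,\dots,a_{s-1}$, so we discard the later entries and take $N=N_s$. Put $k=N+c_s$, a multiple of $p^s$, and put $x=y^{-N}\xi_k\in y^{c_s}A^\times$. By (2.6), $x$ equals $y^{c_s}$ in $M_s/p$. We have
$$\frac{u\gamma(x)}{x}=\frac{\gamma\xi_k}{\xi_k}\prod_{1\le l<s}\big(u_lu_0^{-p^l}\big)^{a_l}.$$
By Lemma 2.1, the first factor is $1$ modulo $\mu\Phi_1\cdots\Phi_s$. Since $\Phi_0\mid x$, this factor does not affect $\nabla x\in M_s$.

The unit $u_lu_0^{-p^l}$ is $1$ modulo $p$ and modulo $\mu$. So it equals $1+p\mu z_l$ for some $z_l\in A$. By (2.1), $z_l\equiv\partial f_l\pmod p$. Every $a_l$ has valuation $w$ and $p$ is odd, so the binomial theorem gives $\nabla x=p^{w+1}\beta$ in $M_s$, where
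$$\beta\equiv y^{c_s}\,\partial f\pmod p,\qquad f=\sum_{1\le l<s}(a_l/p^w)f_l\in\mathbb F_p((y)).$$
Here $\operatorname{ord}f=-p^{s-1}$. In $G_s$ we have $\sigma_s=p^w\beta$.

Suppose that $\beta\in pG_s$. By (6.1), there is $f'\in y^{-c_s}\mathbb F_p[[y]]$ with
$$\operatorname{ord}\partial(f-f')\ge[s]-c_s>[s-1].$$
But $f-f'$ has order $-p^{s-1}$, and $\tau(-p^{s-1})=[s-1]-1$. This contradicts (2.5).

So $\beta\notin pG_s$. All parts of $G_s$ exceed $w$, so $G_s[p^w]\subset pG_s$. Therefore $p^w\beta\notin p^{w+1}G_s$, and $\sigma_s$ has level $w+1$.

*The case $\kappa\ge1$.* Here $c_s=p^{s-1}+c_{s-1}$ with $c_{s-1}<[s-1]$. Since $\Phi_{s-1}\equiv y^{p^{s-1}}\pmod p$, we have $\sigma_s=V\sigma_{s-1}$. Lemma 6.1 applies at $s-1$. So the level of $\sigma_s$ is $1+\max(e,w+1)$, where $e$ is the level of $\sigma_{s-1}$.

If $s-1>w$, then $e=w+\kappa$ by induction, and the claim follows.

If $s-1=w$, then $w\ge1$, $c_{s-1}=0$ and $\kappa=1$. By Corollary 5.3, $G_w$ has a summand $\mathbb Z/p$, while $pG_{w+1}$ has none. So Lemma 6.1(1) rules out $e>w$, and the level of $\sigma_s$ is $w+2$. This proves the claim.

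By the claim, a replacement occurs at $s=t$ exactly when the expansion of $\|N\|_t$ begins with $\kappa$ ones followed by a zero and $w+1+\kappa\le h_t$. This is the exceptional case of the theorem.

The lowered part equals $w+1+\kappa$ in $G_{t+1}$. So all parts still exceed $h_s$ at every later step $s$, and no further replacement occurs. In $G_n$, the entry $n-t+w+\kappa+1$ has been lowered by $1$, and $e_t$ has been raised by $1$. ∎

## 7. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* If $m=p$, every summand in Theorem A has $r=n-1$, so Theorem B(b) applies.

For $m=p=2$, put $s=n-1$. Then $a_s=(2i+1-j)/2$, so $h_s=b-1$. For $k<s$ we have $a_k=i+1-j2^{s-k-1}$. Hence, for $s\ge1$,
$$N\equiv-(i+1)+s2^{s-1}\pmod{2^s}.$$
Since $[s]=2^s-1$, the second case of Theorem B(b) occurs exactly when $N\equiv0$ or $-1$ modulo $2^s$. This gives the stated formula.

In the other two cases, $p$ is odd and prime to $m$. The summands with $m\mid j$ vanish, and the others are $G_n(\mathbf a)$ with
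$$ma_s=mi+\rho_s-jp^{n-1-s},\qquad\rho_s=(jp^{n-1-s}\bmod m)\in[1,m-1].$$
For $n=1$, use Theorem B(b). Let $n\ge2$.

If $p\nmid(mi+1)\cdots(mi+m-1)$, then $h_s=0$ for $s<n-1$. So Theorem B(c) applies with $w=0$ and $t=n-1$.

If $m\mid p-1$, then $\rho_s$ is independent of $s$. Put $w=v(mi+\rho_0)$. Then $h_s\ge\min(w,n-1-s)$, with equality unless $w=n-1-s$. If $w<n-1$, Theorem B(c) applies with $t=n-1-w$. If $w\ge n-1$, Theorem B(d) applies. For $m=2$ this covers every odd prime. ∎

*Proof of Corollary D.* By Proposition 3.1, the $p$-part is $G_n(i,\dots,i)$. For $n=1$ it is cyclic of order $p^w$. For $n\ge2$, apply Theorem B(c) with $t=n-1$. The exception does not occur, since $h_t=w$.

After inverting $p$, the group is a sum of $n$ copies of $\mathrm{THH}_{2i-1}(\mathbb Z)[1/p]$, by [AGH, Proposition 2.1]. By Bökstedt's calculation, recalled in [AGH, §1], each copy is $\mathbb Z/i'$. ∎
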